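\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bv}{\mathrm{bv}}
\newcommand{\bfl}{\mathrm{bf}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\sw}{\mathsf w_1}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{little}{Little's Theorem}

\title{Counting the special points of the vertex curve on a closed surface in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex curve of a surface in 3-space records where a circle in the tangent plane has 5-point contact with the surface. In the hyperbolic domain it carries three kinds of isolated points: bi-vertices, biflecnodes and vertex-crossings. We determine exactly how many of these a generic closed surface $M$ can have: each of the three numbers is congruent to $\chi(M)$ modulo 2, and there is no other restriction. We also find their parities along each component of the curve, and all their possible cyclic orders along a loop in the hyperbolic domain of an orientable surface. This sharpens one half of a parity theorem of Giblin, Reeve and Uribe-Vargas and disproves the other half.
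\end{abstract}

\noindent
MR Classification: 53A05, 57R45, 57R42

\section{Introduction}

Contact with lines, planes or circles singles out curves on a surface, and isolated points on those curves. Once the local pictures are known, one asks how many such points a closed surface can carry. For cusps of Gauss and projective umbilics, relations with the Euler characteristic were found by Panov~\cite{Panov} and by Kazarian and Uribe-Vargas~\cite{KU}; see also~\cite{U}. Lines having high contact with a complex algebraic surface are counted by Thom polynomials in~\cite{SO}. Contact with circles was studied by Montaldi~\cite{Montaldi}. The circles lying in the tangent plane give rise to a curve which was introduced by Diatta and Giblin~\cite{DG}, and whose local theory is due to Giblin, Reeve and Uribe-Vargas~\cite{GRU}.

Throughout, $M$ is a closed connected surface smoothly immersed in the oriented space $\RR^3$, and lines count as circles.

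\medskip\noindent
\textbf{\small Vertex curve.} At a hyperbolic point $p$ the section $M\cap T_pM$ has a left and a right branch. Let $V_\ell$ and $V_r$ be the sets of points $p$ at which the respective branch has a vertex, so that its osculating circle has at least 5-point contact with $M$. The \emph{vertex curve}, or \emph{V-curve}, is the closure of $V_\ell\cup V_r$.

\medskip\noindent
\textbf{\small Special points.} A hyperbolic point of the V-curve is a \emph{bi-vertex} ($\bv$) if that circle has 6-point contact, a \emph{biflecnode} ($\bfl$) if that circle is a line, and a \emph{V-crossing} ($\vc$) if it lies on both $V_\ell$ and $V_r$.

\medskip
To our knowledge the only global statement about the V-curve is \cite[Theorem~3.6]{GRU}. Its first part says that $\#\bv+\#\bfl$ is even on each connected component of the V-curve of a compact generic surface. Its second part says that $\#\bv$ and $\#\bfl$ are separately even on each component if the surface is orientable. Further global results are asked for in \cite[\S7]{GRU}. Our main result (Theorem~\ref{th:main}) settles the counting problem for all closed surfaces:

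\medskip\noindent
\emph{Three non-negative integers are the numbers of bi-vertices, biflecnodes and V-crossings of some generic immersion of $M$ if and only if each of them is congruent to $\chi(M)$ modulo $2$. If $M$ is orientable, the immersion can be taken to be an embedding.}

\medskip\noindent
Thus every generic Boy surface has special points of all three kinds. The congruence has the same form as Banchoff's for triple points~\cite{Banchoff}.

In \S\ref{s:function} we give an equation for the V-curve which remains valid at parabolic points. In \S\ref{s:parity} we find the parity of each of the three numbers, first along a component of the curve and then on a component of the hyperbolic domain. In \S\ref{s:word} we show that special points can occur along a loop in every order which these parities allow. In particular, a component of the V-curve of an embedded sphere can have exactly one bi-vertex and one biflecnode, so \emph{the second part of} \cite[Theorem~3.6]{GRU} \emph{is false}. Its conclusion does hold for the totals on each component of the hyperbolic domain. Surfaces with prescribed numbers of special points are constructed in \S\ref{s:or} (orientable case) and \S\ref{s:nonor} (non-orientable case), and \S\ref{s:further} lists some remaining questions. The rapid oscillations used in these constructions are borrowed from the theory of the $h$-principle~\cite{EM}, but we write them out explicitly.

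\section{The vertex function}\label{s:function}

\subsection{Computing the contact}

Let $L$ be an asymptotic line at $p$. Take a positive orthonormal frame $(e,\nu,n)$ with $e$ along $L$ and $n$ normal to $M$. The Monge form of $M$ is then $z=f(x,y)$, with
\begin{equation}\label{eq:monge}
\begin{split}
f={}&\tau xy+hy^2+b_0x^3+b_1x^2y+b_2xy^2+b_3y^3\\
&+c_0x^4+c_1x^3y+\dots+d_0x^5+\dots.
\end{split}
\end{equation}
The Gauss curvature is $-\tau^2$ and the mean curvature is $h$. The line $L$ is \emph{right} if $\tau>0$ and \emph{left} if $\tau<0$. The point is \emph{flat} if $\tau=h=0$.

A circle in $T_pM$ with more than 2-point contact is tangent to an asymptotic line. The circle tangent to $L$ with curvature vector $2k\nu$ is $y=kx^2+k^3x^4+\dots$. As in \cite[\S3.1]{GRU}, its contact function is
\begin{equation}\label{eq:contact}
(\tau k+b_0)x^3+(hk^2+b_1k+c_0)x^4+Ax^5+\dots,
\end{equation}
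where $A=\tau k^3+b_2k^2+c_1k+d_0$. So 5-point contact means
\begin{equation}\label{eq:five}
\tau k+b_0=0,\qquad hk^2+b_1k+c_0=0.
\end{equation}
Eliminating $k$ gives the \emph{vertex function}
\begin{equation}\label{eq:v}
v=hb_0^2-\tau b_0b_1+\tau^2c_0 .
\end{equation}
At a hyperbolic point we put $b=b_0$, $k=-b/\tau$ and $w=v/\tau^2$. Then \eqref{eq:contact} is $wx^4+Ax^5+\dots$. Subscripts $\ell$ and $r$ indicate which asymptotic line is used. The special points have the equations
\[
\bv:\ w=A=0,\qquad \bfl:\ b=w=0,\qquad \vc:\ w_\ell=w_r=0 .
\]
Such a point is \emph{nondegenerate} if its two equations have independent differentials.

If the frame is replaced by $(\epsilon_1e,\epsilon_2\nu,\epsilon_3n)$, where the signs $\epsilon_i$ have product $1$, then
\begin{equation}\label{eq:signs}
\tau\mapsto\tau,\qquad (b,k,A)\mapsto\epsilon_2(b,k,A),\qquad (v,w)\mapsto\epsilon_3(v,w).
\end{equation}

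A \emph{cusp of Gauss} is a parabolic point with $b_0=0$. It is \emph{hyperbolic} if $b_1^2>4hc_0$ and \emph{elliptic} if $b_1^2<4hc_0$.

\medskip\noindent
\textbf{\small Generic surfaces.} We use the following conditions, which hold for a dense set of immersions by Thom's transversality theorem (compare \cite[\S\S3--5]{GRU}).
\begin{enumerate}
\item[(G1)] There are no flat points, $0$ is a regular value of the Gauss curvature, and every cusp of Gauss is hyperbolic or elliptic.
\item[(G2)] On the hyperbolic domain $0$ is a regular value of $w_\ell$ and of $w_r$. The special points are nondegenerate, and no point is special in two ways.
\item[(G3)] At a hyperbolic cusp of Gauss both solutions of \eqref{eq:five} have $k\ne0$ and $A\ne0$, and $hc_1\ne b_1b_2$.
\end{enumerate}
Suppose that a closed surface has no flat points, has $v\ne0$ at all parabolic points, and has only nondegenerate special points. Then all nearby generic surfaces have the same numbers of special points as it has. It is therefore enough, in \S\S\ref{s:or}--\ref{s:nonor}, to construct surfaces with these three properties.

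\subsection{Dependence on the highest derivatives}

Let $(s,t,z)$ be any local coordinates on $\RR^3$, and consider a graph $z=\ph(s,t)$, with $n$ pointing towards increasing $z$. The restriction of $\ph-z$ to $T_pM$ is $Uf$ for some positive function $U$. Using it in place of $f$ multiplies $\tau,h,b,w$ by $U(p)$, and replaces $A$ by $U(p)A$ plus a multiple of $w$. Using a non-unit vector $e$, with $\nu=n\times e$, multiplies $b,w,A$ by $|e|^3,|e|^4,|e|^5$. Neither change affects the special points, their nondegeneracy, the signs of $b$ and $v$, or the sign of $A$ on the V-curve. We make both changes freely.

Regard $e$ as a vector in the $(s,t)$-plane. At hyperbolic points the chain rule gives
\begin{equation}\label{eq:top}
b=\frac{d^3\ph(e)}{3!}+R_2,\qquad w=\frac{d^4\ph(e)}{4!}+R_3,\qquad A=\frac{d^5\ph(e)}{5!}+R_4 .
\end{equation}
Here $R_j$ is a smooth function of $e$ and the $j$-jet of $\ph$, and $R_4$ is affine in the fourth derivatives.

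Write $\partial$ for the derivative along the asymptotic field $e$. Differentiating $\II(e,e)=0$ in \eqref{eq:monge} shows that, as $p$ moves along $e$, the line $L$ turns at the rate $-3b_0/\tau=3k$. Re-expanding \eqref{eq:monge} at the moving point, we find that $b_1$ and $c_0$ change at the rates $3c_1$ and $5d_0+3kc_1$, up to functions of the 3-jet, and that
\begin{equation}\label{eq:der}
\begin{split}
\partial b&=4c_0+3kb_1,\\
\partial w&=5d_0+6kc_1+(\mbox{a function of $c_0$ and the 3-jet}).
\end{split}
\end{equation}

\begin{lemma}\label{lem:jets}
Fix the $2$-jet of a surface at a hyperbolic point $p$, and one asymptotic line. Let a star refer to the other line. By choosing the terms of degrees $3$ to $6$ one can prescribe at $p$ the values of $b$, $b^*$, $w$, $w^*$, $\partial^*w$, $\partial^*w^*$, $\partial^*A$, together with either
\begin{enumerate}
\item[\rm(i)] the value of $\partial^*b$, and a common sign for $A$ and $\partial w$; or
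\item[\rm(ii)] if $b\neq0$, the values of $A$ and $\partial w$, and a common sign for $\partial A$ and $\partial^2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take oblique axes in $T_pM$, the $x$-axis along the given line and the $y$-axis along the other. By \eqref{eq:top}, each quantity below is a positive multiple of the coefficient of the monomial under it, plus a function of coefficients of lower degree.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
b&b^*&w&w^*&\partial^*b&A,\partial w&\partial^*w&\partial^*w^*&\partial A,\partial^2w&\partial^*A\\ \hline
x^3&y^3&x^4&y^4&x^3y&x^5&x^4y&y^5&x^6&x^5y
\end{array}
\]
A common sign is obtained by taking the coefficient large. This proves (i). For (ii), use the coefficients of $x^3y$ and $x^5$ to vary $c_1$ and $d_0$. The forms $d_0+kc_1$ in $A$ and $5d_0+6kc_1$ in $\partial w$ are independent, because $k\ne0$.
\end{proof}

\section{Parity of the numbers of special points}\label{s:parity}

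In this section $M$ is generic. The pairs $(p,L)$, with $L$ asymptotic at $p$, form a closed surface $\widetilde H$ (cf.\ \cite{U}). Its halves $\tau\le0$ and $\tau\ge0$ are copies of the closure of the hyperbolic domain. Let $\mathcal Q$ and $\mathcal N$ be the line bundles on $\widetilde H$ spanned by $\nu$ and $n$. We write $\sw$ for the first Stiefel--Whitney class. Let $\widetilde V$ be the set of triples $(p,L,k\nu)$ satisfying \eqref{eq:five}.

\subsection{The vertex curve at a cusp of Gauss}

At a parabolic point choose $n$ so that $h>0$. Then $v=hb_0^2$ is positive except at the cusps of Gauss.

\begin{lemma}\label{lem:cusp}
$(a)$ The set $\widetilde V$ is a closed $1$-manifold. On it the function $\tau$ has only simple zeros, which lie over the hyperbolic cusps of Gauss. An elliptic cusp of Gauss is an isolated zero of $v$.

\noindent
$(b)$ Near a hyperbolic cusp of Gauss the closures $\overline V_\ell$ and $\overline V_r$ are arcs which touch without crossing. For $i=\ell,r$, the function $v_i$ is positive between the parabolic curve and $\overline V_i$, and negative beyond $\overline V_i$.
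\end{lemma}

\begin{proof}
$(a)$ If $|k|\to\infty$ in \eqref{eq:five} then $\tau,h\to0$, which (G1) excludes. So $\widetilde V$ is compact. Over the hyperbolic domain it is smooth by (G2). If $\tau=0$, then \eqref{eq:five} says that $p$ is a hyperbolic cusp of Gauss and that $k$ is a simple root of the quadratic equation. This root extends to a smooth function on $\widetilde H$ near $(p,L)$.

At any cusp of Gauss, $x$ and the slope $P$ of $L$ are coordinates on $\widetilde H$, and $y$ vanishes to second order. The linear parts of $\tau$ and $b_0$ are $2b_1x+2hP$ and $4c_0x+b_1P$. These are independent, so $(\tau,b_0)$ are coordinates too. Hence $\tau k+b_0=0$ is a smooth curve with parameter $\tau$. In the elliptic case \eqref{eq:v} is a definite form in $(\tau,b_0)$.

$(b)$ By \cite[Propositions 4.5 and 4.7]{GRU} and the last condition of (G3), the two local branches of the V-curve are graphs $y=y_1(x)$ and $y=y_2(x)$, where $y_1-y_2$ vanishes to order exactly~3. The first is right for $x>0$ and left for $x<0$, and the opposite holds for the second. So $\overline V_r$ and $\overline V_\ell$ are graphs whose difference is $\mathrm{sign}(x)(y_1-y_2)$, and this does not change sign. Finally, $v_i$ is positive on the parabolic curve away from the cusp, and changes sign across $V_i$.
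\end{proof}

\subsection{Components of the vertex curve}

We call the components of $\widetilde V$ \emph{circuits}. A circuit follows the V-curve smoothly through V-crossings and cusps of Gauss. On a circuit, a V-crossing is counted once for each passage through it.

\begin{theorem}\label{th:circuit}
On each circuit $C$ of a generic closed surface,
\[
\#\bv\equiv\#\bfl\equiv\sw(\mathcal Q)[C],\qquad \#\vc\equiv\sw(\mathcal N)[C]\pmod 2 .
\]
If the surface is orientable, then $\#\vc$ is even, while $\#\bv$ and $\#\bfl$ are even exactly when the line $L$ can be oriented continuously along $C$.
\end{theorem}

\begin{proof}
By \eqref{eq:signs}, $A\nu$ and $k\nu$ are sections of $\mathcal Q$ along $C$. By (G2) and (G3) their zeros are simple, and are respectively the bi-vertices and the biflecnodes.

The vertex function of the other asymptotic line gives a section $v^*n$ of $\mathcal N$ along $C$. It vanishes only at V-crossings and cusps of Gauss, and changes sign at each V-crossing. It changes sign at each cusp too: there $C$ passes from $V_\ell$ to $V_r$ or back, and by Lemma~\ref{lem:cusp}$(b)$ the sign of $v_r$ on $V_\ell$ is opposite to that of $v_\ell$ on $V_r$. The number of passages through cusps is even, since they are the sign changes of the function $\tau$.

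On an orientable surface $\mathcal N$ is trivial, and $\mathcal Q$ is isomorphic to the bundle of lines $L$.
\end{proof}

A connected component of the V-curve is the image of a union of circuits, so this contains the first part of \cite[Theorem 3.6]{GRU}.

\subsection{Components of the hyperbolic domain}

\begin{theorem}\label{th:domain}
Let $H$ be a component of the hyperbolic domain of a generic closed surface $M$. Let $\widehat H$ be the closed surface obtained by attaching a disc to each boundary circle of $\overline H$. Then
\[
\#\bv(H)\equiv\#\bfl(H)\equiv\#\vc(H)\equiv\chi(\widehat H)\pmod2 .
\]
On the whole of $M$, each of the three numbers is congruent to $\chi(M)$.
\end{theorem}

\begin{proof}
Homology is taken with coefficients in $\ZZ/2$. The sections $v_\ell n$ and $v_rn$ of the normal bundle over $\overline H$ both equal $b_0^2\,hn$ on the boundary, where $hn$ is nowhere zero. Use $hn$ to extend this bundle trivially over the discs, and extend both sections by positive values inside the discs. The extended bundle has class $\sw(\widehat H)$, because this is true over $\overline H$ and $H^1(\widehat H)\to H^1(\overline H)$ is injective.

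By Lemma~\ref{lem:cusp}, the two sections change sign exactly across the closed curves $\overline V_\ell$ and $\overline V_r$ in $\overline H$. Both curves are therefore dual to $\sw(\widehat H)$. They cross only at the V-crossings, so
\[
\#\vc(H)\equiv\sw(\widehat H)^2[\widehat H]\equiv\chi(\widehat H).
\]

Next sum Theorem~\ref{th:circuit} over the circuits above $\overline H$. Their image in $\widetilde H$ is the sum of two cycles, $\overline V_\ell$ in one half and $\overline V_r$ in the other. Hence
\[
\#\bv(H)\equiv\#\bfl(H)\equiv\sw(\mathcal Q_\ell)[\overline V_\ell]+\sw(\mathcal Q_r)[\overline V_r].
\]
The two cycles are homologous in $\overline H$, since together they bound the region $v_\ell v_r<0$. Also $TM=\mathcal Q_\ell\oplus\mathcal Q_r$ over $H$, and $H\subset\overline H$ is a homotopy equivalence. So the right-hand side is $\sw(TM)[\overline V_\ell]=\sw(\widehat H)^2[\widehat H]$.

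Finally, cut $M$ along all its parabolic circles and attach discs. This changes the total Euler characteristic by an even number. The elliptic pieces are cooriented by $hn$, so they become closed orientable surfaces. Thus $\chi(M)\equiv\sum_H\chi(\widehat H)$.
\end{proof}

\section{Special points along a single component}\label{s:word}

The special points along a closed loop of $V_\ell$ spell a cyclic word in the letters $\bv$, $\bfl$, $\vc$.

\begin{theorem}\label{th:word}
A cyclic word occurs along a closed loop of $V_\ell$ in the hyperbolic domain of a generic orientable surface if and only if $\#\bv+\#\bfl$ and $\#\vc$ are even. Every such word occurs on an embedded sphere.

In particular, there is a generic embedded sphere whose V-curve has a connected component with exactly one bi-vertex and exactly one biflecnode.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{th:circuit}. The last assertion is the case of the word $(\bv,\bfl)$, since a loop with no V-crossing misses the rest of the V-curve. Given a word satisfying the conditions, we shall construct a graph $z=\ph$ over a neighbourhood of a simple closed plane curve.

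\smallskip\noindent
\emph{Step 1: the initial graph.} Let $m=\#\bv$ and let $\zeta$ be a complex coordinate in the plane. Take $\ph=\mathrm{Re}\,\zeta^{-m}$, or $\ph=\log|\zeta|$ if $m=0$. The graph is hyperbolic. At $\zeta=\exp(\ii\theta)$ its projected asymptotic lines have arguments $\frac12(m+2)\theta\pm\frac\pi4$. So the unit circle has exactly $m$ tangencies with the left field, all quadratic, and $\mathcal Q_\ell$ is orientable along it exactly when $m$ is even.

Mark the tangencies with the letters $\bv$, and mark other points with the remaining letters in the required order. On the arcs between marked points choose an orientation of $\mathcal Q_\ell$ which reverses exactly at the letters $\bfl$. This is possible because $\#\bfl\equiv m$, and it will be the direction of $b_\ell\nu$. Choose also a sign for $w_r$ which reverses exactly at the letters $\vc$. We shall make $w_\ell$ vanish on the curve and increase towards the outside.

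\smallskip\noindent
\emph{Step 2: the marked points.} Replace each tangency by a corner whose two sides are transverse to the left field and lie on one side of the leaf through the corner. This configuration survives $C^2$-small changes of $\ph$. Such changes can alter the terms of degrees 3 to 6 at the marked points arbitrarily: multiply a polynomial by a cut-off function of small support. Use Lemma~\ref{lem:jets} to arrange $w_\ell=0$ at these points, together with the following.

At a letter $\bv$, use (ii) with $A_\ell=\partial w_\ell=0$. Choose the signs of $\partial^*w_\ell$ and $\partial^2w_\ell$ so that $w_\ell$ increases outwards and $V_\ell$ touches the leaf from the same side as the corner. At a letter $\bfl$ or $\vc$, use (i) with $\partial^*w_\ell=0$ and with $w_\ell$ increasing outwards, and give $b_\ell$, respectively $w_r$, a simple zero along $V_\ell$. In every case we can match the signs of $b_\ell$ and $w_r$ chosen in Step~1. We get a nondegenerate special point, and $A_\ell\,\partial w_\ell>0$ at the nearby points of $V_\ell$.

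Now reroute the curve so that it follows $V_\ell$ near each marked point and is transverse to the left field except at the letters $\bv$. To do so, interpolate in a flow box of that field, where all the half-branches concerned are graphs over the transverse coordinate.

\smallskip\noindent
\emph{Step 3: the arcs.} Let $J$ be an arc between consecutive marked points, slightly shortened. (For the empty word $J$ is the whole curve, $u$ below is an angle and $1/\eps$ is an integer.) Take coordinates $(x,u)$ near $J$ in which $J$ is $x=0$ and the left field is $\partial_x$. Along $J$ the right field is spanned by $\partial_u+\mu(u)\partial_x$. All the following changes vanish near the ends of $J$.

By \eqref{eq:top}, adding a term $\lambda_3(u)x^3$ gives $b_\ell$ the chosen sign, and then adding a term $\lambda_4(u)x^4$ makes $w_\ell=0$ on $J$. To correct the sign of $w_r$, put $\theta=u/\eps$, replace $J$ by the arc $J_\eps$ on which $\xi:=x-\eps a(u)\sin\theta$ vanishes, and add $\pm\psi$ to $\ph$, where
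\[
\psi=\eps^3ax\sin\theta+\eps^4\left(4\mu a\cos\theta+\tfrac1{32}a^2\cos2\theta\right).
\]
On $J_\eps$ the 3-jet of $\psi$ is $O(\eps)$, and
\[
\psi_{uuuu}=\tfrac12a^2+4\mu a\cos\theta+O(\eps),\qquad \psi_{xuuu}=-a\cos\theta+O(\eps).
\]
The other fourth derivatives vanish. Hence on $J_\eps$ the values of $b_\ell$ and $w_\ell$ have changed by $O(\eps)$, and that of $w_r$ by $\pm a^2/48+O(\eps)$. The slope of $J_\eps$ is bounded, so $J_\eps$ is uniformly transverse to the new left field. A term $\lambda(u)\xi^4$ with $\lambda=O(\eps)$ therefore restores $w_\ell=0$, and it changes $w_r$ only by $O(\eps)$. Take $a$ large away from the ends of $J$, and then $\eps$ small. Now $w_r$ has the chosen sign.

Lastly, add a large term $\lambda_5(u)\xi^5$ so that $A_\ell$ and $\partial w_\ell$ have, all along $J_\eps$, the common sign which they have at its two ends.

\smallskip
The closed curve is now a regular component of $V_\ell$, with nondegenerate special points spelling the given word. Extend $\ph$ from a neighbourhood of the curve to a large disc, complete its graph to an embedded sphere, and perturb this to a generic one.
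\end{proof}

\section{Orientable surfaces}\label{s:or}

\subsection{Annuli without vertex points}

\textbf{\small Positive annulus.} A \emph{positive annulus} is a smooth map $S:S^1\times[0,1]\to\RR^3$ with
\[
\det(S_s,S_{ss},S_t)>0 .
\]
Up to the orientation of $s$, this says that $S$ is an immersion whose \emph{parallels} $t=\mathrm{const}$ have nonzero normal curvature. We choose $n$ to make this curvature positive. The condition is convex in $S_t$. So if one positive annulus ends where another begins, smoothing in $t$ joins them into a single positive annulus.

\medskip\noindent
\textbf{\small Clean point.} With this choice of $n$, a point is \emph{clean} if $v>0$ for every asymptotic line there. This is an open condition, satisfied by all elliptic points and by no point of the V-curve.

\begin{lemma}\label{lem:clean}
Suppose that the boundary points of a positive annulus are clean and not parabolic. Then an arbitrarily $C^1$-small deformation, preserving all jets along the boundary, makes every point clean.
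\end{lemma}

\begin{proof}
Use the coordinates $S(s,t)+zn(s,t)$ and a graph $z=\ph(t)$ such that
\[
\ph''(t)=G(t/\eps),\qquad |G|\le\Lambda,\qquad \ph,\ph'=O(\eps).
\]
Its second fundamental form is $\II+G\,dt^2+O(\eps)$, which is positive on $\partial_s$. Fix $\Lambda>1$ so that $\II+G\,dt^2$ is definite for $G\ge\Lambda-1$ and indefinite for $G=-\Lambda$. Normalize asymptotic vectors by $dt(e)=1$; they are then bounded. By \eqref{eq:v} and the chain rule,
\[
v=\tfrac1{24}\tau^2\ph''''+\alpha\,(\ph''')^2+\beta\ph'''+v_0 .
\]
Here $\tau,\alpha,\beta,v_0$ are continuous functions of $(s,t,\ph,\ph',\ph'',e)$, which ranges over a compact set. Where $\ph=\ph'=\ph''=0$, the function $v_0$ is the vertex function of $S$. Where $\tau=0$, we have $\alpha=h/36>0$. So there are positive constants $\lambda,c,C$, with $\lambda$ as large as we like, such that $\lambda\tau^2/24+\alpha\ge c$ and $|\beta|\le C$. Thus
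\begin{equation}\label{eq:est}
v\ge\frac{\tau^2}{24\eps^2}\left(G''-\lambda G'^2\right)+\frac{c}{\eps^2}G'^2-\frac C\eps|G'|+v_0 .
\end{equation}
The bracket is positive exactly where $\exp(-\lambda G)$ has negative second derivative. We build $G(T)$ from three kinds of pieces, each with all derivatives zero at its ends.
\begin{itemize}
\item A \emph{rise} goes from $0$ to $\Lambda$. While $0<G\le\Lambda-1$ it satisfies $\exp(-\lambda G)=1-g$, where $g''\ge g'>0$; for example $g'=\exp(T-1/T)$. There $G''-\lambda G'^2\ge G'>0$.
\item A \emph{dip} is symmetric and goes from $\Lambda$ to $-\Lambda$ and back. While $G\le\Lambda-1$ it is $G=-\Lambda-\lambda^{-1}\log(1-T^2)$. Its integral is negative if $\lambda$ is large and the remaining parts are short. We also allow dips in which $T$ is rescaled.
\item A \emph{plateau} has $G=\Lambda$.
\end{itemize}
Start with a rise and a dip, rescaled so that the total integral is zero. Continue with $N$ copies of a dip placed between two equal plateaux, again of total integral zero. Finish with the mirror image of the first two pieces, and let $1/\eps$ be the total length. With $\ph(0)=\ph'(0)=0$, we have $\ph,\ph'=O(\eps)$ as $N\to\infty$. Since $G$ is symmetric and has integral zero, $\ph$ vanishes to infinite order at $t=1$ as well as at $t=0$.

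Let $N$ be large. Points with $G\ge\Lambda-1$ are elliptic. At all other points the first term of \eqref{eq:est} is non-negative. For $T$ close to either end, the points are elliptic, or else $v_0>0$ and $|\tau|$ is bounded away from zero; then the first term outweighs the third. Near the bottom of a dip, $|\tau|$ and the bracket are bounded away from zero, and the first term outweighs the last two. Everywhere else $|G'|$ is bounded away from zero, and the second term outweighs the last two.
\end{proof}

\noindent
\textbf{\small Necks.} Given two closed surfaces, choose on each an elliptic point farthest from some origin, and cut off a small cap by a plane parallel to the tangent plane. Place the holes facing each other, and join them by a tube whose sections by parallel planes are convex curves of positive curvature. Extended slightly into both surfaces, the tube is a positive annulus with elliptic boundary. By Lemma~\ref{lem:clean}, \emph{we can form connected sums without changing the V-curve}, and a sum of embedded surfaces is embedded. Joining small round spheres by such necks along the edges of a rectilinear graph gives the following.

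\begin{cor}\label{cor:empty}
Every closed orientable surface has a generic embedding with empty V-curve.
\end{cor}

\subsection{Creating special points in pairs}

\begin{theorem}\label{th:or}
Let $n_1,n_2,n_3\ge0$ be even. Every closed orientable surface has a generic embedding with exactly $n_1$ bi-vertices, $n_2$ biflecnodes and $n_3$ V-crossings.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:empty} and the use of necks, it is enough to realize $(0,n_2,n_3)$ and $(n_1,0,0)$ on embedded spheres.

\smallskip\noindent
\emph{Step 1: a strip.} Take a horizontal ellipse whose curvature $\kappa$ is not constant, with mean value $\bar\kappa$. Lift it to a curve $\gamma$ of height $\eta\zeta(s)$, where $s$ is arc length, $\zeta'=\kappa-\bar\kappa$ and $\eta$ is small. The torsion of $\gamma$ is $\eta(\kappa\zeta'+(\zeta''/\kappa)')+O(\eta^3)$, so its total torsion is nonzero. Rotating the principal normal through an angle $O(\eta)$, we obtain a normal field $n$ whose geodesic torsion $\tau_g$ is a nonzero constant and whose normal curvature $\kappa_n$ is positive. Fix $\eta$, and reparametrize $\gamma$ by its own arc length.

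In the coordinates $\gamma+t\,n\times\gamma'+zn$ take the graph of $\ph=-Rt^2$. Along $\gamma$,
\[
\II=\kappa_n\,ds^2+2\tau_g\,ds\,dt-2R\,dt^2=\kappa_n(ds-m_\ell\,dt)(ds-m_r\,dt).
\]
For $R$ large, $m_\ell m_r<-1$ and $m_\ell^2\ne m_r^2$. Use the asymptotic vectors $m_i\partial_s+\partial_t$, and put $\Delta=w_\ell-w_r$. By \eqref{eq:top}, $\Delta$ does not involve $\ph_{tttt}$.

Adding $ct^3$ to $\ph$, with $c$ constant, adds $c$ to $b_i$ along $\gamma$. By \eqref{eq:v} it adds to $w_i$ a quadratic polynomial in $c$, in which $c^2$ has the coefficient
\[
\frac{h-3\tau\,dt(\nu)}{\tau^2}=\frac{2}{\kappa_n(m_\ell-m_r)^2}\left(3-\frac{2(1+m_\ell m_r)}{1+m_i^2}\right).
\]
These coefficients differ for $i=\ell$ and $i=r$. So the following holds, for this $\ph$ and for any $\ph=O(t^2)$ with nearly the same $\II$ along $\gamma$:
\begin{quote}
$(*)$ \ adding $ct^3$ with $c$ large makes $b_\ell$ and $b_r$ positive, and $\Delta$ nowhere zero, along $\gamma$.
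\end{quote}
Add such a term.

\smallskip\noindent
\emph{Step 2: bi-vertices.} Suppose that $w_\ell<w_r$ along $\gamma$; the other case is symmetric. Choose $a(s)$ with exactly $n_1$ zeros, all simple, and with $|a|<\min(1,|\Delta|)$. Put $T=t/\eps$ and add $\eps^4g(s,T)$ to $\ph$, where
\[
g_{TTTT}/24=T^2+a(s)-w_\ell(s,0).
\]
By \eqref{eq:top}, the functions $b_i$, $w_i$, $\eps A_i$ are smooth in $(s,T,\eps)$. At $\eps=0$ they satisfy
\[
b_i>0,\qquad w_\ell=T^2+a,\qquad w_r>0,\qquad \eps A_\ell=\tfrac25T .
\]
For small $\eps$ the annulus $|T|\le1$ therefore has $n_1$ nondegenerate bi-vertices, no other special point, and clean boundary.

\smallskip\noindent
\emph{Step 3: biflecnodes and V-crossings.} Start again from the strip of Step~1. Let $\bar m$ and $\mu$ be the values of $\frac12(m_\ell+m_r)$ and $\frac12(m_\ell-m_r)$ at $s=0$. Put $\sigma=s/\delta$ and add
\[
\delta P(\sigma)\,t^2+\bigl(\delta Q(\sigma)-\bar mP'(\sigma)\bigr)t^3,
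\]
where $P$ and $Q$ have compact support. Along $\gamma$ the 2-jet changes by $O(\delta)$, and $m_\ell+m_r=-2\tau_g/\kappa_n$ does not change. The fourth derivatives of the added term contribute
\[
(m_\ell-m_r)\left(\frac{\frac12(m_\ell+m_r)-\bar m}{\delta}\,P''+Q'\right)
\]
to $\Delta$. So $b_\ell$, $b_r$ and $\Delta$ are smooth in $(\sigma,\delta)$ along $\gamma$, and at $\delta=0$ they are
\[
b_\ell(0)+\mu P',\qquad b_r(0)-\mu P',\qquad \Delta(0)+2\mu Q'+E,
\]
where $E(\sigma)$ has compact support and is independent of $Q$. Let $\mu P'$ fall below $-b_\ell(0)$ on exactly $n_2/2$ intervals, crossing that level transversally, and stay below $b_r(0)$. Then choose $Q'$ so that the third function has exactly $n_3$ zeros, all simple. The conditions $\int P'=\int Q'=0$ are met by adding long low bumps. Fix a small $\delta$. Along $\gamma$ the function $b_\ell b_r$ now has exactly $n_2$ zeros and $\Delta$ has exactly $n_3$, all simple.

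Take $c>0$ as in $(*)$ for this new strip. Put $T=t/\eps$ and add $\eps^3g(T)$, where
\[
g'''/6=G(T):=\tfrac14c\,(T-1)^2(T+2).
\]
The critical points of $G$ are nondegenerate, with values $G(1)=0$ and $G(-1)=c$. By \eqref{eq:top}, the functions $b_i$, $\Delta$, $\eps w_i$, $\eps^2A_i$ are smooth in $(s,T,\eps)$. At $\eps=0$ we have $\eps w_i=G'/4$ and $\eps^2A_i=G''/20$, while $b_i$ and $\Delta$ take the values which they would have on $\gamma$ after adding $G(T)t^3$ with $T$ held fixed. So for small $\eps$ the annulus $|T|\le2$ has clean boundary, no bi-vertex, and no special point near $T=-1$. Near $T=1$ it has $n_2$ biflecnodes and $n_3$ V-crossings, all nondegenerate.

\smallskip\noindent
\emph{Step 4: closing up.} Each of our two annuli is hyperbolic and nearly vertical, and its parallels are $C^2$-close to the ellipse. Interpolate linearly from its boundary curves to copies of the ellipse at heights $\pm1$, attach two half-ellipsoids, and smooth the joins. If $\eta$ was small enough, this gives an embedded sphere in which the two added annuli are positive. Extend them slightly into the adjacent pieces and apply Lemma~\ref{lem:clean}.
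\end{proof}

\section{Non-orientable surfaces}\label{s:nonor}

We need a Klein bottle with no special point, and a projective plane with one of each kind. Both will be obtained by closing up a thin band around a closed asymptotic curve.

\subsection{Joining closed curves by positive annuli}

For a closed curve $\gamma$ with nowhere zero curvature, put $W=\det(\gamma',\gamma'',\gamma''')$. We call $\gamma$ \emph{twisted} if $W>0$ everywhere. We call it \emph{odd} or \emph{even} according as its Frenet frame is a nontrivial or a trivial loop in $SO(3)$. These notions do not depend on the orientation of $\gamma$.

\begin{little}[\cite{Little71}]
Two twisted closed curves are homotopic through twisted closed curves if and only if both are odd or both are even.
\end{little}

We call $\gamma$ \emph{admissible} if some affine vector field $\xi$ on $\RR^3$ satisfies $\det(\gamma',\gamma'',\xi\circ\gamma)>0$ at every zero of $W$. This is an open condition. It holds if the horizontal projection of $\gamma$ has positive curvature (take $\xi$ vertical). It also holds if $W$ has at most two zeros, lying at distinct points of $\RR^3$.

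\begin{lemma}\label{lem:flex}
Let $\gamma_t$, $0\le t\le1$, be a smooth path of admissible curves. Then there is a positive annulus from $\gamma_0$ to $g\circ\gamma_1$, for some orientation-preserving affine map $g$. If all the $\gamma_t$ are twisted, $g$ can be the identity.
\end{lemma}

\begin{proof}
Let $s\in\RR/2\pi\ZZ$. Put $D=\det(\gamma',\gamma'',\partial_t\gamma)$, and choose a smooth vector field $Z(s,t)$ with $\det(\gamma',\gamma'',Z)=1$. Begin the path with a short excursion along $Z$ and back, and end it with one along $-Z$ and back. We may thus assume that $D>0$ for $t$ near $0$ and $1$.

By a partition of unity, choose the affine fields $\xi_t$ to depend smoothly on $t$. Define affine maps by $g_0=\mathrm{id}$ and $\partial_tg_t=R(t)\,dg_t\circ\xi_t$. Replacing $\gamma_t$ by $g_t\circ\gamma_t$ replaces $D$ by a positive multiple of $D+R\det(\gamma',\gamma'',\xi_t\circ\gamma)$, and keeps the zeros of $W$. Take $R\ge0$ to be zero very near $t=0,1$ and large away from these ends. Then the compact set $\{D\le0\}$ lies in $\Omega=\{W\ne0,\ 0<t<1\}$. For twisted curves this step is unnecessary.

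Let $a(s,t)$ have compact support in $\Omega$. Put
\[
S=\gamma+\delta\,\omega\,\gamma''+\delta^2u\,Z,\qquad \omega=a\cos\bigl(\theta-\mathrm{sign}(W)s\bigr),\qquad\theta=t/\delta^2,
\]
where $u(s,t,\theta)$ is periodic in $\theta$. Since $S_t=\delta^{-1}\omega_\theta\gamma''+\partial_t\gamma+u_\theta Z+O(\delta)$, we have
\begin{align*}
\det(S_s,S_{ss},S_t)&=D+u_\theta+\omega_\theta\det\bigl(\gamma',(\omega\gamma'')_{ss},\gamma''\bigr)+O(\delta)\\
&=D+u_\theta-\omega_\theta(2\omega_sW+\omega W_s)+O(\delta).
\end{align*}
The mean of $-\omega_\theta(2\omega_sW+\omega W_s)$ over $\theta$ is $|W|a^2$. Choose $u$, of mean zero, so that $u_\theta$ cancels the rest of this term. Then $S=\gamma$ outside the support of $a$, and the determinant is $D+|W|a^2+O(\delta)$. Take $a$ large on $\{D\le0\}$, and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $\beta$ be a boundary curve of an immersed surface, with positive normal curvature, consisting of clean hyperbolic points. Suppose that a path of admissible curves joins $\beta$ to an odd twisted curve. Then $\beta$ can be closed smoothly by an immersed disc of clean points.
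\end{lemma}

\begin{proof}
Orient $\beta$ so that the outward direction is the positive one. The curve
\[
\gamma_*(s)=\bigl(\exp(3\ii s)+2\exp(-\ii s),\ \sin4s\bigr)\in\mathbb C\times\RR
\]
has $W=12(12\cos^24s-43\cos4s+64)>0$. Its horizontal projection $\pi$ has $\det(\pi',\pi'')=23-12\cos4s>0$ and rotation number 3. So $\gamma_*$ is twisted and odd, and by Little's Theorem the path can be continued to $\gamma_*$.

Closed plane curves of positive curvature with the same rotation number are homotopic through such curves, by interpolation of their support functions. We can therefore continue the path to a curve $\Gamma$, on the lower half of a round sphere, whose projection is a positively curved oval with two small disjoint inner loops. One such projection is $\exp(\ii s)+\lambda\exp(3\ii s)$, with $\lambda$ slightly greater than $\frac13$.

Take the double cover of the sphere branched at one point inside each loop. It is again a sphere. The curve $\Gamma$ has winding number 2 about each branch point, and each small loop exchanges the sheets. So $\Gamma$ lifts to a simple closed curve, which bounds two discs. The winding number $j$ of $\Gamma$ takes the values $0,1,2$. Hence the disc on the right of $\Gamma$, as seen from above, covers a point of winding number $j$ exactly $2-j$ times. This disc avoids the branch points, so it is immersed and elliptic. With $n$ the inward normal of the sphere, the direction into the disc is $\Gamma'\times n$, and $\det(\Gamma',\Gamma'',\Gamma'\times n)>0$.

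Lemma~\ref{lem:flex} now gives a positive annulus from $\beta$ which continues positively into an affine image of this disc. Smooth the joins and apply Lemma~\ref{lem:clean}.
\end{proof}

\subsection{Making a boundary clean}

\begin{lemma}\label{lem:collar}
Let $\beta$ be a boundary curve of a hyperbolic surface, with positive normal curvature and with no special point. Let $u$ be a coordinate which vanishes on $\beta$ and increases outwards, and normalize the asymptotic vectors by $du(e)=1$. Suppose that along $\beta$ the functions $b_\ell$, $b_r$ and $w_\ell-w_r$ have only simple zeros, and that $A_i>0$ wherever $w_i=0$.

Then one can attach a hyperbolic collar whose outer boundary is clean and arbitrarily $C^\infty$-close to $\beta$. Its special points are nondegenerate and are as follows: no bi-vertex, one biflecnode for each point of $\beta$ with $b_i=0$ and $w_i<0$, and one V-crossing for each point of $\beta$ with $w_\ell=w_r<0$.
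\end{lemma}

\begin{proof}
Extend the surface a little, put $T=u/\eps$, and take the normal graph of $\eps^4g(T)$ over $0\le T\le1$. Here $g=0$ for $T\le0$, and $F=g''''/24$ satisfies $F'>0$ on $(0,1]$ and $F(1)>\max_\beta|w_i|$. By \eqref{eq:top}, the functions $b_i$ and $w_i$ are smooth in $(s,T,\eps)$, and at $\eps=0$ they are $b_i(s)$ and $w_i(s)+F(T)$. For small $\eps$ this gives all the assertions except the one on bi-vertices.

We also have $A_i=F'(T)/(5\eps)+a_i(s,T,\eps)$, where $a_i$ is smooth and $a_i(s,0,0)=A_i(s)$. Suppose that there were bi-vertices for a sequence $\eps\to0$. At a limit point we would have $F'(T)=0$, hence $T=0$ and $w_i(s)=0$. Since $F'\ge0$, we would also have $A_i(s)\le0$, contrary to the hypothesis.
\end{proof}

\subsection{Bands around a closed asymptotic curve}

Let $\gamma$ be a closed curve of length $l$, parametrized by arc length, with a positive orthonormal frame satisfying
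\[
e=\gamma',\qquad e'=\kappa\nu,\qquad\nu'=-\kappa e+\tau n,\qquad n'=-\tau\nu,\qquad\tau>0 .
\]
We allow $\nu$, $n$ and $\kappa$ to change sign after one turn. On the band
\begin{equation}\label{eq:band}
\gamma(s)+t\nu(s)+\bigl(h(s)t^2+f_3(s)t^3+f_4(s)t^4+f_5(s)t^5+\dots\bigr)n(s)
\end{equation}
the curve $\gamma$ is a right asymptotic curve. Normalize the right vector by $ds=1$ and the left one by $dt=1$. By \eqref{eq:top}, the functions $f_3,f_4,f_5$ let us prescribe $b_\ell,w_\ell,A_\ell$ along $\gamma$.

The right line turns at the rate $\kappa=3k$. On the circle $y=\frac13\kappa x^2+\dots$ we have $t=-\frac16\kappa x^2+O(x^3)$. So, along $\gamma$,
\begin{equation}\label{eq:core}
b_r=-\tfrac13\kappa\tau,\qquad w_r=\tfrac1{36}\kappa^2h+(\mbox{a function determined by }\gamma).
\end{equation}
Where $\kappa=0$, formula \eqref{eq:der} gives $w_r=-\kappa'\tau/12$.

Differentiating \eqref{eq:band} gives $\II(\partial_s,\partial_s)=(\tau'-2h\kappa)t+O(t^2)$ and $\II(\partial_s,\partial_t)=\tau+O(t)$. Suppose that
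\[
I=\frac1l\oint\frac{h\kappa}\tau\,ds\ne0 .
\]
(This integral governs the return map of $\gamma$; see~\cite{GS}.) Let $\rho$ be a positive periodic solution of $\rho'/\rho=h\kappa/\tau-\tau'/(2\tau)-I$. On the curve $t=\delta\rho(s)$, the normal curvature $\kappa_n$ and the right vector $e_r$ then satisfy
\begin{equation}\label{eq:edge}
\kappa_n=-2\delta\tau\rho I+O(\delta^2),\qquad d(t-\delta\rho)(e_r)=\delta\rho I+O(\delta^2).
\end{equation}
We shall apply Lemma~\ref{lem:collar} to the band $|t|\le\delta\rho(s)$, with $\delta>0$ small and $u=|t|-\delta\rho$. Renormalizing the asymptotic vectors as in that lemma multiplies $w_\ell$ by a smooth positive function of $(s,\delta)$, and multiplies $w_r$ by $\delta^{-4}$ times such a function.

\subsection{The Klein bottle and the projective plane}

\begin{prop}\label{prop:klein}
The Klein bottle has a generic immersion with no special point.
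\end{prop}

\begin{proof}
Take $\gamma=\gamma_*$ with its Frenet frame. Let $h$ be a large constant, so that $w_r>0$ and $I>0$, and prescribe $b_\ell=w_\ell=1$. For small $\delta$ none of $b_i,w_i$ vanishes on the band, and on its boundary the renormalized $|w_r|$ exceeds $|w_\ell|$. By Lemma~\ref{lem:collar} we can make both boundary curves clean without creating special points.

Both curves are twisted and odd. Orient them so that the positive direction leaves the band along one and enters it along the other. By Little's Theorem and Lemma~\ref{lem:flex} they are joined by a positive annulus, which Lemma~\ref{lem:clean} makes clean. The resulting closed surface has $\chi=0$. The normal for which the parallels have positive normal curvature is continuous on the added annulus. By \eqref{eq:edge} it is close to $n$ at one end and to $-n$ at the other. So the surface is one-sided.
\end{proof}

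The next proof uses a standard fact. If a path $e(s)$ in $\RR^d$ has $0$ in the interior of its convex hull, then $\int re\,ds$ takes every value as $r$ ranges over the positive functions with given germs at the ends. The functions $r$ giving one value form a convex set, so they can be chosen smoothly in families.

\begin{prop}\label{prop:boy}
The projective plane has a generic immersion with exactly one bi-vertex, one biflecnode and one V-crossing.
\end{prop}

\begin{proof}
\emph{Step 1: the core.} Lemma~\ref{lem:jets}(ii) gives a germ of a surface with a right bi-vertex $p$ at which
\[
b_r<0,\qquad\partial w_r>0,\qquad b_\ell\ne0,\qquad w_\ell\ne0,\qquad dA_r/dy<0\ \mbox{ along }V_r .
\]
Its right asymptotic curve has $\kappa>0$ and $\tau>0$. We extend a short arc of this curve to a closed curve $\gamma$, with $\gamma(0)=p$ and with $W>0$ except at one parameter value $q$. Near $q$, the curve is to be $(x,x^3,x^4)$ in some positive Cartesian coordinates $(x,y,z)$.

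To do this, join the two prescribed arcs of the tangent indicatrix by spherical arcs of positive geodesic curvature, having $0$ in the interior of their convex hull. Such arcs are obtained by adding many small loops to suitable paths, as in~\cite{Little70}. Then integrate, using the fact above. We include three small loops shortly before $q$. There is then an interval $J$ containing $q$ on which $x'>0$, such that the tangent of the plane curve $(y'/x',z'/x')$ turns through more than $4\pi$ on the part of $J$ outside a small neighbourhood of $q$.

The frame extends smoothly through $q$, with $\tau>0$ and with a simple zero of $\kappa$. Thus $\kappa>0$ on $[0,q)$ and $\kappa<0$ on $(q,l]$, and $\nu,n$ change sign after one turn. So \eqref{eq:band} is a M\"obius band, with $(s+l,t)$ identified with $(s,-t)$. By \eqref{eq:signs}, along $\gamma$ the functions $w_\ell,w_r$ are antiperiodic and $b_\ell,A_\ell$ are periodic.

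\smallskip\noindent
\emph{Step 2: the band.} Let the band agree with the given germ near $p$. Then $w_r>0$ just after $0$, at $q$, and just before $l$. By \eqref{eq:core}, taking $h$ large elsewhere makes $w_r>0$ on $(0,l)$. Increase $h$ further where $\kappa<0$, until $I<0$. Choose $f_3,f_4,f_5$ so that $b_\ell$ has no zero, and so that $w_\ell$ has exactly one zero in $(0,l)$, a simple one, at which $A_\ell>0$. For small $\delta$ the only special point of the band is $p$.

\smallskip\noindent
\emph{Step 3: the collar.} The boundary $\beta$ is the curve $t=\delta\rho(s)$, $s\in\RR/2l\ZZ$. By \eqref{eq:edge} its normal curvature is positive, the left vector points outwards and the right vector points inwards. At both zeros of $w_\ell$ on $\beta$ we have $A_\ell>0$.

The two zeros of $w_r$ on $\beta$ lie near $s=0$ and $s=l$, on opposite sides of $p$ along $V_r$. At the first, $A_r<0$ by the choice of the germ. At the second, $A_r<0$ as well, because both the side and the normal are reversed. Using the outward right vector makes both values positive. So the sign hypothesis of Lemma~\ref{lem:collar} holds.

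On $\beta$ the function $b_\ell$ has no zero. The function $b_r$ has two simple zeros, near $q$ and $q+l$, at which $w_r$ has opposite signs. The renormalized equation $w_r=w_\ell$ reads $w_r=\delta^4m(s,\delta)w_\ell$, with $m$ smooth and positive. It has two simple solutions, near $0$ and $l$, at which $w_\ell$ has opposite signs. The collar therefore adds exactly one biflecnode and one V-crossing.

\smallskip\noindent
\emph{Step 4: the disc.} It remains to find the path required in Lemma~\ref{lem:cap}. By openness we may start it at $\beta$. The function $W$ of $\beta$ is smooth in $(s,\delta)$. At $\delta=0$ it is $\kappa^2\tau$, whose only zeros are nondegenerate minima at $q$ and $q+l$. At these two points \eqref{eq:edge} gives
\[
\partial_\delta W=\det(e,\partial_\delta\beta'',\kappa'\nu)=2\kappa'\tau\rho I,
\]
and the two values have opposite signs. So for small $\delta>0$ the function $W$ has exactly two zeros, both simple and both in one of the two lifts of $J$. We again call this lift $J$.

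On $J$ write $\beta'=x'(1,P)$. Then $P$ is a regular plane curve, and the derivative of its tangent angle $\alpha$ has the sign of $W$. On a fixed neighbourhood of the lift of $q$, the first coordinate of $P$ has nonzero second derivative. There $P'$ is parallel to the second axis at most once, so $\alpha$ changes by at most $2\pi$. Because of the loops, the total increase of $\alpha$ on $J$ exceeds $2\pi$.

Choose $\alpha_1$, equal to $\alpha$ near the ends of $J$, such that $\alpha_1'>0$ and $\alpha'/\alpha_1'$ has a single critical point between its two zeros. The derivative of $\alpha_\lambda=(1-\lambda)\alpha+\lambda\alpha_1$ then has at most two zeros, and $\alpha_\lambda$ takes every value modulo $2\pi$. By the fact above with $d=2$, there are regular arcs $P_\lambda$ with tangent angles $\alpha_\lambda$, starting from $P_0=P$ and unchanged near the ends. By the same fact with $d=3$, applied outside $J$, the directions $(1,P_\lambda)$ integrate to a path of closed curves starting at $\beta$. On each curve $W$ has at most two zeros, and they lie at distinct points because $x$ increases on $J$. So the curves are admissible, and the last one is twisted.

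Since $\beta$ has nonzero normal curvature, its Frenet frame is homotopic to $(e,\nu,n)$ taken over $[0,2l]$. After one turn this frame is rotated through $\pi$ about $e$. So its lift to the unit quaternions is multiplied by a square root of $-1$ after one turn, and by $-1$ after two. Thus $\beta$ is odd, and so is the last curve of the path. Lemma~\ref{lem:cap} now closes the M\"obius band by a disc with no special point.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be a closed connected surface and let $n_1,n_2,n_3$ be non-negative integers. There is a generic immersion of $M$ in $\RR^3$ with exactly $n_1$ bi-vertices, $n_2$ biflecnodes and $n_3$ V-crossings if and only if
\[
n_1\equiv n_2\equiv n_3\equiv\chi(M)\pmod 2 .
\]
If $M$ is orientable, the immersion can be taken to be an embedding.
\end{theorem}

\begin{proof}
The congruences are necessary by Theorem~\ref{th:domain}, and the orientable case is Theorem~\ref{th:or}. A non-orientable $M$ is the connected sum of an orientable surface with a Klein bottle if $\chi(M)$ is even, and with a projective plane if $\chi(M)$ is odd. Realize $(n_1,n_2,n_3)$, respectively $(n_1-1,n_2-1,n_3-1)$, on the orientable summand. Then join it by a neck to the surface of Proposition~\ref{prop:klein}, respectively Proposition~\ref{prop:boy}.
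\end{proof}

\section{Further investigations}\label{s:further}

Theorem~\ref{th:main} concerns total numbers and Theorem~\ref{th:word} a single loop. We have not determined which isotopy types of the whole V-curve can occur, together with the parabolic and flecnodal curves. Nor have we treated immersions in a prescribed regular homotopy class, or algebraic surfaces of a prescribed degree. The formal classification of the 1-parameter transitions of \cite[\S6]{GRU} is also left open; the equation $v=0$ on $\widetilde H$ may be a convenient starting point for it.

\end{document}
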